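\documentclass[12pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}

\begin{document}
\small

\title{\bf A dissection proof for Milman's variant of the Busemann-Petty and Shephard problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Giannopoulos and Koldobsky showed that a convex body $K$ and a compact set $D$ in $\R^n$
satisfy $|K|\ls |D|$ as soon as
\begin{equation*}|P_F(K)|\ls |D\cap F|\end{equation*}
for all subspaces $F$ of one fixed dimension between $1$ and $n-1$. Their argument rests on the inequalities of
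Aleksandrov and of Grinberg. We give a short proof from first principles. A descent in the dimension reduces the theorem
to hyperplanes. That case is settled by cutting a polytope along a cubical lattice, using
polar coordinates and the arithmetic-geometric mean inequality.
\end{abstract}

\section{Introduction}

Busemann and Petty \cite{BP} asked in 1956 whether the volumes of two origin-symmetric convex bodies can be compared
through their central sections:
\begin{quote}{\sl If $K,D\subset\R^n$ are such bodies and $|K\cap\xi^{\perp}|\ls |D\cap\xi^{\perp}|$ in every direction $\xi$,
must $|K|\ls |D|$?}\end{quote}
This is true up to dimension $4$ and false from dimension $5$ on; the books \cite{Gardner} and \cite{Koldobsky} give an account
of the solution. Shephard \cite{Shephard} raised the same question with the orthogonal projections $P_{\xi^{\perp}}(K)$ and
$P_{\xi^{\perp}}(D)$ in place of the sections. Petty \cite{Petty} and Schneider \cite{Schneider-1967} found counterexamples, which exist in
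every dimension $n\gr 3$. Recently Zvavitch \cite{Zvavitch} showed that for $n\gr 5$ the two hypotheses do not suffice even
when they are imposed together.

V.~Milman suggested a hypothesis which is stronger than both.

\begin{question}[V.~Milman]\label{q:milman}
Can one conclude that $|K|\ls |D|$ if the origin-symmetric convex bodies $K,D\subset\R^n$ satisfy
$|P_{\xi^{\perp}}(K)|\ls |D\cap\xi^{\perp}|$ in every direction $\xi$?
\end{question}

The main result of Giannopoulos and Koldobsky in \cite{GK} answers this question in every codimension and in much greater generality.

\begin{theorem}[Giannopoulos-Koldobsky]\label{th:main}
Fix $1\ls k\ls n-1$. If a convex body $K\subset\R^n$ and a compact set $D\subset\R^n$ satisfy
\begin{equation}\label{eq:hyp}|P_F(K)|\ls |D\cap F|\end{equation}
for every $(n-k)$-dimensional subspace $F$, then $|K|\ls |D|$.
\end{theorem}

The proof in \cite{GK}, which is also the one presented in the survey \cite{GKZ}, integrates \eqref{eq:hyp} over the Grassmannian and
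then invokes two substantial theorems. The projections are handled by Aleksandrov's inequalities, obtained from the Aleksandrov-Fenchel
inequality (see \cite{Schneider-book}). The sections are handled by the affine isoperimetric inequality of Busemann-Straus \cite{BS} and
Grinberg \cite{Grinberg}. The closest later work that we know is due to Hosle \cite{Hosle}, who treats the case $k=1$ for a class of
homogeneous measures, with $K$ symmetric and $D$ a star body. He replaces Grinberg's inequality by polar coordinates and
H\"older's inequality, and he bounds the projections by a form of Minkowski's first inequality, which comes from the Brunn-Minkowski theory.

In this note we prove Theorem \ref{th:main} without any of these theorems. In particular, we assume neither the Brunn-Minkowski nor the
isoperimetric inequality, and we use no symmetrization. The first observation is that only hyperplanes need to be considered,
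in the following form.

\begin{theorem}\label{th:step}
Let $n\gr 2$. If a convex body $K\subset\R^n$ and a compact set $D\subset\R^n$ satisfy $|K|>|D|$, then
\begin{equation}\label{eq:step}|P_{\xi^{\perp}}(K)|>|D\cap\xi^{\perp}|\end{equation}
for some $\xi\in S^{n-1}$.
\end{theorem}

The conclusion \eqref{eq:step} is the hypothesis over again, one dimension lower. The statement can therefore be iterated, and
$k$ iterations give Theorem \ref{th:main}. The second observation is that the isoperimetric information
needed for Theorem \ref{th:step} comes from a finite dissection (Lemma \ref{lem:cut}).

Section \ref{sect2} contains the complete proof. It borrows several ideas. Comparing the mean projection of $K$ and the mean section of $D$
with those of a ball is the strategy of \cite{GK} and \cite{Hosle}, and our estimate for the sections is a standard one
(compare \cite[Lemma 2.1]{MP}). The inequality in Lemma \ref{lem:cut} is not new either, being a weak form of Minkowski's first inequality.
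Cutting two sets by parallel hyperplanes is the device of Hadwiger and Ohmann \cite{HO}, and our argument may be read as a discrete version of
Gromov's proof \cite{Gromov} of the isoperimetric inequality by means of Knothe's map \cite{Knothe}. Here the cuts act directly on a sum over facets,
so there is no Minkowski sum to differentiate and no transport map whose regularity has to be checked.
We have not seen this form of the dissection, or the reduction to hyperplanes, in earlier work.

\section{An elementary solution of Milman's problem}\label{sect2}

Throughout, $n\gr 2$, and $|\cdot|$ is Lebesgue measure in the relevant dimension. The Euclidean norm is $\|\cdot\|_2$, its unit ball
$B_2^n$ has volume $\omega_n$, and $\sigma$ is the uniform probability measure on the sphere $S^{n-1}$, whose area is $n\omega_n$.
Convex bodies are compact and have interior points; a polytope is a convex body with finitely many facets. We put $t_+=\max\{t,0\}$.

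If $Q$ is a polytope whose facets have areas $a_i$ and outer unit normals $u_i$, and $L$ is a nonempty compact set, we define
\begin{equation}\label{eq:S}S(Q,L)=\sum_i a_i\,h_L(u_i),\qquad\hbox{where}\quad h_L(u)=\max_{x\in L}\langle x,u\rangle .\end{equation}
A {\sl cell} is a cube $z+[0,1]^n$ with $z\in{\mathbb Z}^n$. A {\sl wall} is a hyperplane $\{x_j=m\}$ with $1\ls j\ls n$ and $m\in{\mathbb Z}$.

\smallskip

We first recall two classical averaging formulas, with their proofs.

\begin{enumerate}
\item {\sl Projections.} For $\xi\in S^{n-1}$, the projections of the facets with $\langle u_i,\xi\rangle>0$ tile $P_{\xi^{\perp}}(Q)$. Hence
\begin{equation}\label{eq:shadow}|P_{\xi^{\perp}}(Q)|=\sum_i a_i\langle u_i,\xi\rangle_+ .\end{equation}
The hemisphere centered at $u_i$ projects onto the unit ball of $u_i^{\perp}$, with Jacobian $\langle u_i,\xi\rangle$ at the point $\xi$.
Integrating \eqref{eq:shadow} thus gives Cauchy's formula
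\begin{equation}\label{eq:cauchy}\int_{S^{n-1}}|P_{\xi^{\perp}}(Q)|\,d\sigma(\xi)=\frac{\omega_{n-1}}{n\omega_n}\sum_i a_i .\end{equation}
Also, the left side of \eqref{eq:shadow} is the same for $\xi$ and $-\xi$, so $\sum_i a_iu_i=0$. Taking any point $x\in L$, we get
\begin{equation}\label{eq:positive}S(Q,L)\gr\sum_i a_i\langle x,u_i\rangle=0 .\end{equation}

\item {\sl Sections.} If $\xi$ is uniform in $S^{n-1}$ and then $\theta$ is uniform in $S^{n-1}\cap\xi^{\perp}$, the law of $\theta$ is invariant
under orthogonal maps, so it is $\sigma$. Let $f$ be a bounded Borel function with compact support. Polar coordinates, first in $\xi^{\perp}$
and then in $\R^n$, give
\begin{align}\label{eq:radon}
\int_{S^{n-1}}\int_{\xi^{\perp}}f(x)\,dx\,d\sigma(\xi)
&=(n-1)\omega_{n-1}\int_{S^{n-1}}\int_0^{\infty}f(s\theta)s^{n-2}\,ds\,d\sigma(\theta)\\
\nonumber &=c_n\int_{\R^n}\frac{f(x)}{\|x\|_2}\,dx,
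\end{align}
where $c_n=(n-1)\omega_{n-1}/(n\omega_n)>0$.
\end{enumerate}

The geometry of the proof is in the next lemma.

\begin{lemma}\label{lem:cut}
Let $Q$ be a polytope which contains exactly $N\gr 0$ cells, and let $L$ be a nonempty compact set of volume $N$. Then
\begin{equation}\label{eq:cut}S(Q,L)\gr nN .\end{equation}
\end{lemma}

\noindent {\it Proof.} We use induction on the number of walls that meet the interior of $Q$.

If there are none, then $Q$ lies in a single cell. Either $N=0$, and \eqref{eq:cut} is \eqref{eq:positive}, or $N=1$ and $Q$ is that cell.
In the second case $L$ fits in a box with sides $w_j=h_L(e_j)+h_L(-e_j)$, where $e_1,\ldots,e_n$ is the standard basis, and therefore
\begin{equation*}S(Q,L)=w_1+\cdots+w_n\gr n(w_1\cdots w_n)^{\frac1n}\gr n|L|^{\frac1n}=n .\end{equation*}

Suppose now that a wall $H=\{x_j=m\}$ meets the interior of $Q$. It cuts $Q$ into the polytopes $Q^-=Q\cap\{x_j\ls m\}$ and $Q^+=Q\cap\{x_j\gr m\}$,
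whose interiors meet fewer walls. They contain $N^-$ and $N^+$ cells, with $N^-+N^+=N$. By continuity, there is $t$ between the minimum
and the maximum of $x_j$ on $L$ for which the nonempty compact sets
\begin{equation*}L^-=L\cap\{x_j\ls t\}\qquad\hbox{and}\qquad L^+=L\cap\{x_j\gr t\}\end{equation*}
have volumes $N^-$ and $N^+$.

Consider the sum $S(Q^-,L^-)+S(Q^+,L^+)$. The area of each facet of $Q$ is shared between $Q^-$ and $Q^+$, with the same outer normal.
Since $h_{L^{\pm}}\ls h_L$, these terms contribute at most $S(Q,L)$. The only other facet is $Q\cap H$, which has outer normal $e_j$ in $Q^-$
and $-e_j$ in $Q^+$. It contributes
\begin{equation*}|Q\cap H|\,\big(h_{L^-}(e_j)+h_{L^+}(-e_j)\big)\ls |Q\cap H|\,(t-t)=0 .\end{equation*}
By the induction hypothesis,
\begin{equation*}S(Q,L)\gr S(Q^-,L^-)+S(Q^+,L^+)\gr nN^-+nN^+=nN .\tag*{$\Box$}\end{equation*}

\medskip

\noindent {\bf Proof of Theorem \ref{th:step}.} Since $|K|>|D|$ and the boundary of $K$ has measure zero, the cubes of a sufficiently fine grid
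that lie in $K$ have total volume greater than $|D|$. The statement is unchanged when $K$ and $D$ are dilated by the same factor, so
we may assume that the number $N$ of cells contained in $K$ exceeds $|D|$. Let $Q\subseteq K$ be the convex hull of these cells, and let $B=rB_2^n$ be the ball
of volume $N$.

Lemma \ref{lem:cut} with $L=B$ says that $r\sum_i a_i\gr n\omega_nr^n$. By \eqref{eq:cauchy},
\begin{equation}\label{eq:lower}\int_{S^{n-1}}|P_{\xi^{\perp}}(Q)|\,d\sigma(\xi)\gr\omega_{n-1}r^{n-1}.\end{equation}
The function $f={\bf 1}_D-{\bf 1}_B$ is nonpositive on $B$ and nonnegative outside $B$, so $f(x)/\|x\|_2\ls f(x)/r$ for all $x\neq 0$.
By \eqref{eq:radon},
\begin{equation}\label{eq:upper}\int_{S^{n-1}}|D\cap\xi^{\perp}|\,d\sigma(\xi)-\omega_{n-1}r^{n-1}
=c_n\int_{\R^n}\frac{f(x)}{\|x\|_2}\,dx\ls\frac{c_n}{r}\big(|D|-|B|\big)<0 .\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we find $\xi$ with
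$|D\cap\xi^{\perp}|<|P_{\xi^{\perp}}(Q)|\ls |P_{\xi^{\perp}}(K)|$. \hfill $\Box$

\medskip

\noindent {\bf Proof of Theorem \ref{th:main}.} Suppose that $|K|>|D|$. Then
\begin{equation}\label{eq:descent}|P_F(K)|>|D\cap F|\end{equation}
holds for $F=\R^n$. Whenever \eqref{eq:descent} holds for a subspace $F$ of dimension at least $2$, we may apply Theorem \ref{th:step} inside $F$ to the
convex body $P_F(K)$ and the compact set $D\cap F$. Since $P_EP_F=P_E$ for $E\subset F$, this gives a hyperplane $E$ of $F$ with
$|P_E(K)|>|D\cap E|$. After $k$ steps we reach an $(n-k)$-dimensional subspace that satisfies \eqref{eq:descent},
contrary to \eqref{eq:hyp}. \hfill $\Box$

\medskip

\begin{remark}\label{rem:compact}
The convexity of $K$ was needed only for the lower bound on its mean hyperplane projection. Karasev, Petrunin and Plakhov
\cite{KPP} have recently proved, by a much more delicate argument, that every compact set $K\subset\R^n$ of volume $\omega_nr^n$ satisfies
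\begin{equation*}\int_{S^{n-1}}|P_{\xi^{\perp}}(K)|\,d\sigma(\xi)\gr\omega_{n-1}r^{n-1}.\end{equation*}
If one takes $|B|=|K|$ and uses their theorem in place of \eqref{eq:lower}, then \eqref{eq:upper} and the descent go through unchanged.
Their result therefore extends Theorem \ref{th:main}, in every codimension, to arbitrary compact sets $K$.
\end{remark}

\bigskip

\footnotesize
\bigskip

\noindent {\bf Keywords:} Sections and projections; Volume comparison; Milman's problem; Dissection; Cauchy's formula.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A20; Secondary 52A38, 52A40.

\end{document}
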